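# The tensor product theorem for $Y(\mathfrak{sl}_2)$: one eigenvalue, computed from both ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a tensor product of evaluation modules of $Y(\mathfrak{sl}_2)$ is irreducible when its strings are pairwise in general position. Besides $\mathfrak{sl}_2$, the proof uses a single element of the Yangian. We compute its eigenvalue on a singular vector twice, from the last tensor factor and from the first. Below the top weight, the two answers can agree only if those two strings are in special position.

## 1. The theorem and earlier proofs

A *string* is a set $[a,b]=\{a,a+1,\dots,b\}\subset\mathbb C$ with $b-a\in\mathbb Z_{\ge0}$. Two strings are in *special position* if their union is a string strictly longer than each. Otherwise they are in *general position*.

Let $W(S)$ be the evaluation module of $Y=Y(\mathfrak{sl}_2)$ attached to a string $S$. Let $V(P)$ be the irreducible module with Drinfeld polynomial $P$. Both are defined in §2.

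**Theorem** ([CP96, Theorem 3.13]). *Let $S_1,\dots,S_n$ be strings, pairwise in general position and listed in any order. Put $P(u)=\prod_i\prod_{z\in S_i}(u-z)$. Then*
$$W(S_1)\otimes\cdots\otimes W(S_n)\cong V(P).$$

Every monic $P$ has such a factorization (§4), and every finite-dimensional irreducible $Y$-module is some $V(P)$ [D88]. So the theorem describes all these modules.

### Earlier proofs

The result goes back to Tarasov [T], in the language of monodromy matrices. Chari and Pressley proved it in the form above using a quantum Vandermonde determinant [CP90]. In [CP96] they replaced the determinant by nested inductions and case distinctions.

The simplest proof I know is Molev's version of Tarasov's argument [M98, Proposition 2.6; M07, §3.3], which also allows infinite-dimensional factors. It runs as follows.

1. Work with $Y(\mathfrak{gl}_2)$ in the RTT presentation, and put the factors in a special order.
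2. Expand a vector killed by the series $t_{12}(u)$ along the first factor, and identify its leading coefficient by induction.
3. Derive an equation for the next coefficient, clear denominators, and specialize $u$ to obtain a contradiction.
4. Dualize to get irreducibility, then use highest weight theory to reorder the factors.
5. Transfer the result to $Y(\mathfrak{sl}_2)$. This needs the decomposition of $Y(\mathfrak{gl}_2)$ as the tensor product of its centre and $Y(\mathfrak{sl}_2)$, and the comparison with Drinfeld's generators and coproduct.

Gradov and Ilin [GI] recently avoided the passage through $Y(\mathfrak{gl}_2)$ for Drinfeld's parametrization of the irreducible modules, but they do not treat the tensor product theorem. Nazarov and Tarasov [NT] and Hernandez [H] proved, in more general settings and by deeper methods, that irreducibility of a tensor product can be tested on pairs of factors.

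### What is new

The contribution is the proof of Lemma 1. I keep two familiar ideas from the proofs above: passing to a leading coefficient, and combining uniqueness of the singular vector with duality. The new step is to take the leading coefficient at *both* ends of the tensor product and compare one eigenvalue.

This removes the special ordering, all of step 3, the reordering, and all of step 5. Irreducibility becomes a statement about three explicit matrices, proved without a spectral parameter, an R-matrix or a determinant. The proof also explains why the criterion is pairwise: in a shortest counterexample to Lemma 1, the two outer strings must be in special position.

The theorem is proved in §3, using only the definitions recalled in §2. Section 4 derives the converse and the character formula of [CP96].

## 2. Setting

We use the conventions of [CP96]. The algebra $Y$ has generators $X_l^\pm,H_l$ for $l\ge0$, and relations
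$$[H_k,H_l]=0,\qquad [H_0,X_l^\pm]=\pm2X_l^\pm,\qquad [X_k^+,X_l^-]=H_{k+l},$$
$$[H_{k+1},X_l^\pm]-[H_k,X_{l+1}^\pm]=\pm(H_kX_l^\pm+X_l^\pm H_k),$$
$$[X_{k+1}^\pm,X_l^\pm]-[X_k^\pm,X_{l+1}^\pm]=\pm(X_k^\pm X_l^\pm+X_l^\pm X_k^\pm).$$
The elements $e=X_0^+$, $f=X_0^-$, $h=H_0$ span $\mathfrak{sl}_2$. Drinfeld's element $J(h)$ is $J=H_1+\frac12(ef+fe-h^2)$. Put $H(u)=1+\sum_{l\ge0}H_lu^{-l-1}$.

The objects in the theorem have the following standard definitions [D85, D88, CP90].

* **Tensor products** are formed with the coproduct for which $e,f,h$ are primitive and
$$\Delta J=J\otimes1+1\otimes J+e\otimes f-f\otimes e.$$
* **The module $W(S)$**, for $S=[a,b]$ of length $r=b-a+1$, is the irreducible $\mathfrak{sl}_2$-module of dimension $r+1$, with $J$ acting as $\frac{a+b}2h$. It has a basis $v_k=f^kv_0$, $0\le k\le r$, with
$$hv_k=(r-2k)v_k,\qquad ev_k=k(r-k+1)v_{k-1}.$$
* **The module $V(P)$** is the irreducible module, unique up to isomorphism, containing a vector $v\neq0$ with $X_l^+v=0$ for all $l$ and $H(u)v=\frac{P(u+1)}{P(u)}v$.

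The case $n=1$ of the theorem identifies $W([a,a+r-1])$ with the module $W_r(a)$ of [CP96]. For $n=0$ both sides of the theorem are the trivial module, so we assume $n\ge1$.

### The element $K$

Put
$$K=\tfrac14h^2-\tfrac12H_1=\tfrac14(ef+fe)-\tfrac12J,\qquad L=K-fe.$$
Up to a factor, $K$ is Levendorskii's generator [L]. It commutes with every $H_l$. The relation for $[H_1,X_l^\pm]$ says that
$$[K,X_l^\pm]=\mp X_{l+1}^\pm. \tag{1}$$
Hence $e,f,K$ generate $Y$. The formula for $\Delta J$ gives
$$\Delta K=K\otimes1+1\otimes K+f\otimes e,\qquad \Delta L=L\otimes1+1\otimes L-e\otimes f. \tag{2}$$
The proof rests on this observation: **$K$ and $L$ agree on the kernel of $e$, but their cross terms point in opposite directions.**

In a tensor product of modules $W(S)$, write $\Omega=v_0\otimes\cdots\otimes v_0$. Say that $v_{k_1}\otimes\cdots\otimes v_{k_n}$ has *depth* $k_1+\dots+k_n$. The subspaces of fixed depth are the eigenspaces of $h$, and the one of depth $0$ is $\mathbb C\Omega$.

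On each such module, subtract from $K$ and $L$ their common eigenvalue on $\Omega$, so that
$$K\Omega=L\Omega=0.$$
By (2), the subtracted scalars add under tensor products. So (1) and (2) remain true as operator identities, and the submodules are still the subspaces stable under $e,f,K$.

On $W([a,b])$, the operator $K$ equals $\frac12fe+\frac14(1-a-b)h$ up to an additive constant. Therefore
$$Kv_k=k\Bigl(b-\frac{k-1}2\Bigr)v_k,\qquad Lv_k=k\Bigl(a-1+\frac{k-1}2\Bigr)v_k. \tag{3}$$

## 3. Proof of the theorem

Let $S_i=[a_i,b_i]$ be pairwise in general position, and put $V=W(S_1)\otimes\cdots\otimes W(S_n)$.

**Lemma 1.** *If a nonzero vector $\xi\in V$ of depth $m$ satisfies $e\xi=0$ and $K\xi=\mu\xi$, then $m=0$.*

*Proof.* We use induction on $n$. The case $n=1$ is clear, so let $n\ge2$.

*From the right.* Expand $\xi=\sum_{k\le p}\xi_k\otimes v_k$ along the last factor, with $\xi_p\ne0$. The operators $1\otimes e$ and $f\otimes e$ lower the index $k$, so they contribute nothing to the coefficient of $v_p$. Taking this coefficient in $e\xi=0$ and $K\xi=\mu\xi$ gives
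$$e\xi_p=0,\qquad K\xi_p+p\Bigl(b_n-\frac{p-1}2\Bigr)\xi_p=\mu\xi_p.$$
By induction $\xi_p$ has depth $0$. Thus $p=m$ and $K\xi_p=0$, and so
$$m\le|S_n|,\qquad \mu=m\Bigl(b_n-\frac{m-1}2\Bigr). \tag{4}$$

*From the left.* Since $e\xi=0$, we also have $L\xi=\mu\xi$. Expand $\xi=\sum_{k\le q}v_k\otimes\eta_k$ along the first factor, with $\eta_q\ne0$. Now $e\otimes1$ and $e\otimes f$ lower $k$, so the coefficient of $v_q$ gives
$$e\eta_q=0,\qquad L\eta_q+q\Bigl(a_1-1+\frac{q-1}2\Bigr)\eta_q=\mu\eta_q.$$
Here $L\eta_q=K\eta_q$, so by induction $\eta_q$ has depth $0$. Thus $q=m$, and
$$m\le|S_1|,\qquad \mu=m\Bigl(a_1-1+\frac{m-1}2\Bigr). \tag{5}$$

*Comparison.* Suppose $m\ge1$. Then (4) and (5) give
$$a_1-1=b_n-(m-1)\in S_n,\qquad b_n+1=a_1+(m-1)\in S_1.$$
So $S_n$ contains the point just before $S_1$, and $S_1$ contains the point just after $S_n$. Their union is a string longer than both, contrary to general position. ∎

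**Lemma 2.** *The module $V$ is irreducible.*

*Proof.* Let $N\ne0$ be a submodule. Its nonzero component of least depth is killed by $e$ and preserved by $K$, so it contains an eigenvector of $K$. By Lemma 1, $\Omega\in N$.

With subscripts denoting tensor factors, (2) says that $K$ acts on $V$ as
$$\sum_iK_i+\sum_{i<j}f_ie_j.$$
Let $V'$ be the tensor product in the reverse order, identified with $V$ as a vector space. On $V'$ the operators $e$ and $f$ are unchanged, and $K$ acts as
$$K'=\sum_iK_i+\sum_{i<j}e_if_j.$$

Give each factor $W(S)$, with $r=|S|$, the nondegenerate symmetric bilinear form
$$(v_k,v_l)=\delta_{kl}\prod_{j=1}^kj(r-j+1).$$
For this form $e$ and $f$ are adjoint, and the diagonal operator $K$ is self-adjoint. For the product form on $V$, the adjoints of $e,f,K$ are therefore $f,e,K'$. Hence $N^\perp$ is a submodule of $V'$.

If $N^\perp\neq0$, the first paragraph applied to $V'$ gives $\Omega\in N^\perp$. This is impossible, because $\Omega\in N$ and $(\Omega,\Omega)=1$. So $N=V$. ∎

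It remains to identify the highest weight. The next lemma is standard (see [K]). For completeness we include the short proof given in [GW, §2].

**Lemma 3.** *We have $\Delta H(u)\equiv H(u)\otimes H(u)$ modulo terms whose first factor has negative weight under $\operatorname{ad}h$.*

*Proof.* The span of such terms is preserved by commutators with $\Delta K$ and $\Delta f$. Using $X_{l+1}^+=[X_l^+,K]$, formula (2), and $[X_l^+\otimes1,f\otimes e]=H_l\otimes e$, induction on $l$ gives
$$\Delta X_l^+\equiv X_l^+\otimes1+1\otimes X_l^++\sum_{i+j=l-1}H_i\otimes X_j^+.$$
Taking the commutator with $\Delta f$ gives
$$\Delta H_l\equiv H_l\otimes1+1\otimes H_l+\sum_{i+j=l-1}H_i\otimes H_j.\qquad∎$$

*Proof of the theorem.* Every $X_l^+$ raises the weight, so it kills $\Omega$. In $W([a,b])$, formulas (1) and (3) give $X_l^-v_0=b^lv_1$. Hence $H_lv_0=eX_l^-v_0=rb^lv_0$, that is,
$$H(u)v_0=\frac{u-a+1}{u-b}\,v_0=\prod_{z\in[a,b]}\frac{u+1-z}{u-z}\;v_0.$$
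The terms omitted in Lemma 3 have total weight zero. They therefore raise the weight of the second factor, and kill a product of top vectors. It follows that $H(u)\Omega=\frac{P(u+1)}{P(u)}\Omega$. By Lemma 2, $V\cong V(P)$. ∎

## 4. Complements

This section is not needed for the proof above. It recovers the decomposition into strings, the converse of the theorem, and the character formula.

### Existence of the decomposition, and the converse

Write the multiset of roots of a monic polynomial $P$ as a union of strings $S_i$, for example singletons. If two of them, $S$ and $T$, are in special position, replace them by $S\cup T$ and $S\cap T$, omitting the latter if it is empty.

This preserves the multiset. It strictly decreases $\prod_i(|S_i|+1)$, because the two lengths keep their sum and move further apart. So the process ends with strings in general position. By the theorem, the final value of the product is $\dim V(P)$.

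If the original strings were not pairwise in general position, then $\bigotimes_iW(S_i)$ has dimension greater than $\dim V(P)$. Its vector $\Omega$ still has the highest weight of $V(P)$, since that computation did not use general position. So this tensor product is reducible, and general position is necessary as well as sufficient.

### Uniqueness of the decomposition

Let the $S_i$ be in general position. For a string $T$, let $m_T$ be the least multiplicity, as a root of $P$, of an element of $T$. We claim that
$$m_T=\#\{i:T\subseteq S_i\}.$$

Discarding a string that contains $T$ lowers both sides by one. So we may assume that no $S_i$ contains $T$, and we must show that the $S_i$ do not cover $T$. By general position, distinct maximal strings among the $S_i$ neither overlap nor abut. If they covered $T$, then $T$ would lie in one of them. This proves the claim.

By inclusion and exclusion,
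$$\#\{i:S_i=[a,b]\}=m_{[a,b]}-m_{[a-1,b]}-m_{[a,b+1]}+m_{[a-1,b+1]}. \tag{6}$$
In particular, $P$ determines the strings.

### The character formula

For a series $\varphi\in1+u^{-1}\mathbb C[[u^{-1}]]$, let $\langle\varphi\rangle$ be the corresponding element of the group algebra of this multiplicative group. The group is abelian and torsion-free, so its group algebra has a field of fractions.

Knight's character [K] of a finite-dimensional module $U$ is
$$\operatorname{ch}U=\sum_\varphi(\dim U_\varphi)\langle\varphi\rangle,$$
where $U_\varphi$ is the joint generalized eigenspace of the coefficients of $H(u)$ with eigenvalue $\varphi$. Put
$$y_{[a,b]}=\sum_{k=0}^{b-a+1}\ \prod_{j=0}^{k-1}\Bigl\langle\frac{u-b+j-1}{u-b+j+1}\Bigr\rangle,$$
and set $y_{[a,b]}=1$ when $b-a$ is a negative integer.

**Corollary** ([CP96, Theorem 4.3]). *For every monic $P$,*
$$\operatorname{ch}V(P)=\Bigl\langle\frac{P(u+1)}{P(u)}\Bigr\rangle\prod_{[a,b]}\left(\frac{y_{[a,b]}\,y_{[a+1,b-1]}}{y_{[a,b-1]}\,y_{[a+1,b]}}\right)^{m_{[a,b]}},$$
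*where the product runs over all strings.*

Our $y_{[a,a+r-1]}$ and $m_{[a,a+r-1]}$ are the $y_{r,a}$ and $m_{r,a}(P)$ of [CP96]. In the arXiv version of that paper, the inner product in the definition of $y_{r,a}$ is misprinted as a sum.

*Proof.* We follow the outline of [CP96, §4]. In $W([a,b])$, formulas (1) and (3) give $X_l^-v_k=(b-k)^lv_{k+1}$. Since $H_l=[e,X_l^-]$, the series $H(u)$ acts on $v_k$ by
$$1+\frac{(k+1)(r-k)}{u-b+k}-\frac{k(r-k+1)}{u-b+k-1}=\frac{(u-a+1)(u-b-1)}{(u-b+k)(u-b+k-1)}.$$
Passing from $k$ to $k+1$ multiplies this by $\frac{u-b+k-1}{u-b+k+1}$. Hence
$$\operatorname{ch}W([a,b])=\Bigl\langle\frac{u-a+1}{u-b}\Bigr\rangle\,y_{[a,b]}.$$

By Lemma 3, $H(u)$ acts on a tensor product by a block triangular matrix with diagonal part $H(u)\otimes H(u)$. So characters multiply, and the theorem gives
$$\operatorname{ch}V(P)=\Bigl\langle\frac{P(u+1)}{P(u)}\Bigr\rangle\prod_iy_{S_i}.$$
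Substitute (6) and collect the factors with exponent $m_{[a,b]}$. ∎
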